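# Finitely many model spaces for the envelopes of solvable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** An *envelope* of a group Γ is a locally compact group containing Γ as a uniform lattice. We show that all envelopes of Γ act geometrically on one of finitely many explicit spaces when Γ is virtually polycyclic, an ascending HNN extension of such a group, or finitely generated metabelian of finite rank. For polycyclic groups one space suffices. For abelian-by-cyclic groups this removes all eigenvalue hypotheses from theorems of Dymarz and Dymarz–Xie. We also show that finiteness fails for a solvable group of finite rank and derived length three.

## 1. Introduction

An action on a proper metric space $X$ is *geometric* if it is continuous, isometric, proper and cocompact. The acting group then embeds, modulo a compact kernel, as a closed cocompact subgroup of $\mathrm{Isom}(X)$. "Finite rank" means finite Prüfer rank. For a nonsingular integral $n\times n$ matrix $M$, let $\Gamma_M$ be the ascending HNN extension of $\mathbb Z^n$ along $M$, and let $\bar M$ be the absolute Jordan form of $M$.

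### Previous results

- Dymarz [D] found finite families of model spaces for the envelopes of lattices in Sol, of $BS(1,n)$, and of lamplighter groups. She obtained this for $\Gamma_M$, up to a compact kernel *and* a compact cokernel, in two cases: when $\det M=1$ and no eigenvalue has modulus 1, and when all eigenvalues have modulus greater than 1.
- Dymarz and Xie [DX, Theorem 5.6] strengthened this for diagonalizable $M$ with no eigenvalue of modulus 1.
- For virtually nilpotent groups, one model space suffices by Losert's structure theory [Lo].
- Le Boudec [LB] proved that envelopes of polycyclic groups are Lie groups modulo a compact normal subgroup. He determined them, up to finite index and compact kernel, for $\mathbb Z^d\rtimes\mathbb Z^k$ when each nontrivial element of $\mathbb Z^k$ has $d$ distinct positive eigenvalues different from 1. For an envelope of a finitely generated solvable group of finite rank, he proved that the identity component and the locally elliptic radical generate an open subgroup.

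Quasi-isometric rigidity of the class of polycyclic groups was announced in [O]. That statement does not provide a common model space, and we do not use it.

### New results

Let $T_q$, $q\ge2$, be the $(q+1)$-regular tree with edges of length $\log q$ and a distinguished end. Let $b$ be the height function that increases towards this end and maps the vertices onto $(\log q)\mathbb Z$. A *level* is the set of vertices of a given height.

**Definition.** A finitely generated group Γ is of *tree type* if a finite-index subgroup $\Gamma^\circ$ acts on trees $T_{q_1},\dots,T_{q_r}$ ($r\ge0$), fixing the distinguished ends, so that:

- **(T1)** The height characters $\lambda_i(\gamma)=b(\gamma x_i)-b(x_i)$ are nonzero, and none is a positive multiple of another.
- **(T2)** The group $\Gamma_0=\bigcap_i\ker\lambda_i$ acts on a product of levels, one in each tree, with finitely many orbits and virtually polycyclic stabilizers.

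Condition (T2) does not depend on the choice of levels. Define integers $d_i\geq 2$ by $\lambda_i(\Gamma^\circ)=(\log d_i)\mathbb Z$.

**Proposition 1.** *The following groups are of tree type: virtually polycyclic groups, their ascending HNN extensions, finitely generated virtually metabelian groups of finite rank, the groups $F\wr\mathbb Z$ with $F$ finite, and finite direct products of these.*

A *split solvable* group is a Lie group isomorphic to a connected group of real upper triangular matrices. Let $S$ be such a group, with a left-invariant Riemannian metric and nonzero homomorphisms $\lambda_i:S\to\mathbb R$. Put
$$X(\mathbf m,\mathbf c)=\Big\{(s,x_1,\dots,x_r)\in S\times\prod_iT_{m_i}\ :\ b(x_i)=\lambda_i(s)-c_i\text{ for all }i\Big\},$$
with the induced length metric.

**Theorem A.** *Let Γ be of tree type. There are a split solvable group $S$, a left-invariant Riemannian metric on it, and homomorphisms $\lambda_i:S\to\mathbb R$ with the following property. Every envelope of Γ acts geometrically on one of the finitely many spaces $X(\mathbf m,\mathbf c)$ for which*
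$$d_i\text{ is a power of }m_i,\qquad c_i\in\{\,j\log m_i/r!\ :\ j=0,\dots,r!-1\,\}.$$

The whole envelope acts: there is no passage to a subgroup.

**Corollary.**

1. *Every virtually polycyclic group has an envelope $S\rtimes K$, with $K$ compact, into which every envelope maps with compact kernel and closed cocompact image.*
2. *Let $M$ be any nonsingular integral matrix, $d=|\det M|$, and $S=\mathbb R^n\rtimes_{\bar M^t}\mathbb R$, with a suitable metric depending only on $M$. If $d=1$, every envelope of $\Gamma_M$ acts geometrically on $S$. If $d>1$, every envelope acts geometrically on $X(m,0)$ for some integers $m,j$ with $m^j=d$. Up to the choice of metric, this is the space $X_{\bar M^{1/j}}$ of [D].*

The Lie-theoretic half of Theorem A holds for all finitely generated solvable groups of finite rank.

**Theorem B.** *Let Γ be finitely generated, and either virtually solvable of finite rank or of tree type. There are a split solvable group $S$, of dimension equal to the Hirsch length of Γ, and a cobounded action $\Gamma\to S\rtimes\mathrm{Aut}(S)$ with the following property. For every envelope $H$, the action extends to a continuous homomorphism $H\to S\rtimes K$ for some compact $K\le\mathrm{Aut}(S)$.*

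Theorem A itself does not extend that far.

**Theorem C.** *There is a torsion-free solvable group Γ of finite rank and derived length three, with a finite classifying space, and there are envelopes $H_1,H_2,\dots$ of Γ, such that no proper metric space admits geometric actions of infinitely many $H_j$.*

**Sources of ideas.** Section 2 adapts the classical algebraic hulls, syndetic hulls and real shadows of Mostow, Fried–Goldman, Witte and Gordon–Wilson. Proposition 7 is a version of Le Boudec's openness theorem, and the use of Shalom's property $H_{FD}$ for this purpose is his idea. Building trees from half-spaces goes back to Bieri–Neumann–Strebel and Brown [BNS, Br]. We use no classification of quasi-isometries from the literature.

## 2. The standard action

Two subsets $P,Q$ of a topological group are *close* if $P\subset QC$ and $Q\subset PC$ for some compact $C$. Let $\mathcal E$ be the class of finitely generated elementary amenable groups of finite Hirsch length $h$. For a real algebraic group $A$, let $A_+$ be the set of its elements whose eigenvalues are all real and positive. We use two known facts.

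**(F1)** [HL, W] For $\Gamma\in\mathcal E$, the quotient by the largest locally finite normal subgroup is isomorphic to a virtually solvable subgroup of some $GL_n(\mathbb Q)$.

**(F2)** (Borel density; [Da], [Z, §3.2].) Let Γ be a lattice in $H$ and let $\rho:H\to GL_n(\mathbb R)$ be continuous. Let $A\supset B$ be the real Zariski closures of $\rho(H)$ and $\rho(\Gamma)$. Then $B$ contains a cocompact normal algebraic subgroup of $A$. In particular $A_+=B_+$.

For a linear group Λ, let $u(\Lambda)$ be the dimension of the unipotent radical of its Zariski closure. This dimension is additive in exact sequences of algebraic groups, and is unchanged on passing to a finite-index subgroup.

If Λ is elementary amenable and ρ is a real representation, then
$$u(\rho\Lambda)\le h(\Lambda).\tag{1}$$
Indeed, $\rho\Lambda$ is virtually solvable by the Tits alternative, so additivity reduces (1) to the abelian case. In that case the unipotent part is a vector group spanned by the projection of Λ.

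Call ρ *full on Λ* if equality holds in (1). Fullness is preserved by adding a direct summand, and by inducing from a finite-index subgroup.

**Lemma 2.** *Every $\Gamma\in\mathcal E$ has a full representation.*

*Proof.* By (F1) we may assume that $\Gamma\le GL_n(\mathbb Q)$ has connected solvable Zariski closure. Then $[\Gamma,\Gamma]$ is a unipotent subgroup of $GL_n(\mathbb Q)$, so $u=h$ for this subgroup by Malcev's theory. Add a faithful unipotent representation of the vector group $\Gamma^{ab}\otimes\mathbb R$. ∎

**Lemma 3.** *Let $H$ be an envelope of $\Gamma\in\mathcal E$, and let ρ be a continuous representation of $H$ that is full on Γ. Let $A$ be the real Zariski closure of $\rho(H)$.*

*(a) The set $A_+$ is a split solvable group. It has a unique connected Lie subgroup $S$ close to $\rho(H)$. This subgroup has dimension $h(\Gamma)$ and is normalized by $\rho(H)$. Moreover $\overline{S\rho(H)}=S\rtimes K$, where $K$ is compact and unique up to conjugacy.*

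*(b) Let Γ′ be a sufficiently small finite-index subgroup of Γ. The Zariski closure $U'$ of $\rho[\Gamma',\Gamma']$ is a unipotent normal subgroup of $S$, of dimension $h([\Gamma',\Gamma'])$. The action on $S=(S\rtimes K)/K$ induces a translation action of Γ′ on $S/U'$, which identifies $S/U'$ with $\Gamma'^{ab}\otimes\mathbb R$.*

*Proof.* The Zariski closure $B$ of $\rho(\Gamma)$ is virtually solvable. Its identity component as a Lie group is therefore $B^0=B_+\rtimes C$. Here $C$ is a compact torus, and $B_+$ is the semidirect product of the unipotent radical $U$ and a connected split torus. By (F2), $A_+=B_+$.

Take any finite-index Γ′ with $\rho(\Gamma')\subset B^0$. Then $U'=[B^0,B^0]$ and $B^0/U'=(B_+/U')\times C$. Let $S\subset B_+$ be the preimage of the linear span of the projection of Γ′ to the vector group $B_+/U'$.

A Zariski dense subgroup of a real unipotent group is cobounded in it. Hence $\rho(\Gamma')$ is cobounded in $S\rtimes C$, and $S$ is close to $\rho(H)$. By Zariski density, $S/U'$ projects onto $U/U'$. Therefore
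$$h(\Gamma)=\dim U\le\dim S\le\dim U'+h(\Gamma'^{ab})\le h([\Gamma',\Gamma'])+h(\Gamma'^{ab})=h(\Gamma),$$
and equality holds throughout.

Suppose that a connected Lie subgroup $S'\le B_+$ is close to $S$. Its image in the vector group $B_+/S$ is bounded, so $S'\subset S$. The quotient $S/S'$ is both compact and diffeomorphic to a Euclidean space, so $S'=S$. Applying this to conjugates shows that $\rho(H)$ normalizes $S$.

The quotient $\overline{S\rho(H)}/S$ is compact, and $S$ is connected with no nontrivial compact subgroup. So the complements of $S$ are the maximal compact subgroups of $\overline{S\rho(H)}$. This proves (a). Part (b) follows from the displayed equalities and the fact that $B^0/U'$ is abelian. ∎

We call the affine action of $H$ on $S=(S\rtimes K)/K$ its **standard action**. Its linear parts lie in a compact subgroup of $\mathrm{Aut}(S)$.

*The standard action, when it exists, is unique up to affine isomorphism.* To see this, let $\rho_1,\rho_2$ be full on uniform lattices $\Gamma_1,\Gamma_2\in\mathcal E$ of $H$, and let $S_1,S_2$ be the associated groups. The sum $\rho_1\oplus\rho_2$ is full on both lattices. Its group $S$ projects onto $S_i$ by the uniqueness in (a). Both $S$ and $S_i$ are simply connected of dimension $h(\Gamma_i)$, so the projection is an isomorphism. It carries a complement of $S$ to a complement of $S_i$.

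By Lemma 2, every $\Gamma\in\mathcal E$ has a standard action. If an envelope $H$ has a representation that is full on Γ, then the standard action of $H$ restricts to that of Γ.

## 3. Groups of tree type

**Proof of Proposition 1.** For virtually polycyclic groups take $r=0$. An injective endomorphism of such a group has image of finite index $d$. If $d=1$, the HNN extension is virtually polycyclic. If $d>1$, use its Bass–Serre tree $T_d$. For $F\wr\mathbb Z$ with $F\ne1$, use the two trees of its Diestel–Leader graph, for which $\lambda_2=-\lambda_1$. For a direct product, use the trees of all the factors.

Now let Γ be metabelian of finite rank. Put $A=[\Gamma,\Gamma]$ and $Q=\Gamma/A$. The $\mathbb ZQ$-module $A$ is Noetherian and has finite rank, so its torsion subgroup is finite. Its image $\bar A$ in $V=A\otimes\mathbb Q$ is generated as a module by a finitely generated subgroup Λ spanning $V$.

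Choose a finite set Π of primes such that $Q$ preserves $\Lambda[1/\Pi]$, and put $V_\Pi=\prod_{p\in\Pi}V\otimes\mathbb Q_p$. The closure $\hat A$ of $\bar A$ in $V_\Pi$ is generated by the $Q$-translates of the compact open subgroup $\hat\Lambda$, and $\bar A\cap\hat\Lambda=\Lambda$.

For each $p$-adic eigencharacter ψ of $Q$, the homomorphism $\log|\psi|_p$ is either zero or a positive multiple of a unique surjection $\chi_i:Q\to\mathbb Z$. Grouping generalized eigenspaces accordingly gives
$$V_\Pi=W_0\oplus W_1\oplus\dots\oplus W_r.$$
The group $Q$ acts boundedly on $W_0$. For $i\ge1$, the group $\ker\chi_i$ acts boundedly on $W_i$, and an element $t$ with $\chi_i(t)=1$ expands $W_i$. Hence $\hat A=C\oplus W_1\oplus\dots\oplus W_r$ with $C$ compact.

Since $t-1$ is invertible on $W_i$, we have $H^2(Q,W_i)=0$. So $A\to W_i$ extends to a homomorphism $\Gamma\to W_i\rtimes Q$ over $Q$. Choose a compact open subgroup $O'\le W_i$ invariant under $\ker\chi_i$, and put $O=\sum_{k\ge0}t^{-k}O'$. This is compact and open, and $O\subsetneq tO$. The cosets of the groups $t^kO$ form a regular tree. The group Γ acts on it with height character $\chi_i\log[tO:O]$, which gives (T1).

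By density, $A$ is transitive on a product of levels. The stabilizers in $\bar A$ are commensurable with Λ, so those in Γ are polycyclic. This gives (T2). ∎

A choice of one vertical line in each tree determines a copy of $S$ in $X(\mathbf m,\mathbf c)$, called a *sheet*. We will use the following observation.

**Path lifting.** Let $(s,x),(s',x')\in X(\mathbf m,\mathbf c)$. Take a path from $s$ to $s'$ along which each $\lambda_i-c_i$ at some time reaches the height where the upward rays from $x_i$ and $x_i'$ meet. This path lifts to a path from $(s,x)$ to $(s',x')$. In the $i$-th tree, follow a vertical line through $x_i$ until that time, and a vertical line through $x_i'$ afterwards.

So $X(\mathbf m,\mathbf c)$ is connected. Bounded sets are covered by finitely many sheets, and the length metric is proper and geodesic.

**Lemma 4.** *Let Γ be of tree type.*

*(a) $\Gamma\in\mathcal E$, and some finite-index subgroup has locally virtually nilpotent commutator subgroup.*

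*(b) For the standard action of Γ on $S$, there are homomorphisms $\lambda_i:S\to\mathbb R$ with $\lambda_i(\gamma s)=\lambda_i(\gamma)+\lambda_i(s)$ for all $\gamma\in\Gamma^\circ$.*

*(c) $\Gamma^\circ$ acts properly and cocompactly on $X(\mathbf q,\mathbf c)$ for every $\mathbf c$.*

*Proof.* (a) Every finitely generated subgroup of $\Gamma_0$ fixes a tuple of vertices. The stabilizers of tuples are commensurable and virtually polycyclic. Thus $\Gamma\in\mathcal E$. By (F1), some finite-index $\Gamma'\le\Gamma^\circ$ has (locally finite)-by-nilpotent commutator subgroup. Finitely generated subgroups of $[\Gamma',\Gamma']\subset\Gamma_0$ are then finite-by-nilpotent, hence virtually nilpotent.

(b) Shrink Γ′ so that Lemma 3(b) applies, and extend $\lambda_i$ linearly to $S/U'$. For $\gamma\in\Gamma^\circ$, the function $s\mapsto\lambda_i(\gamma s)-\lambda_i(s)$ is a homomorphism plus a constant. It is invariant under a finite-index subgroup of Γ, so it is bounded, and hence constant. These constants define a homomorphism $\Gamma^\circ\to\mathbb R$. It agrees with $\lambda_i$ on Γ′, and therefore everywhere.

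(c) Let Λ be the stabilizer in Γ′ of a tuple of vertices, and let $S_0\le S$ be the common kernel of the $\lambda_i$. Every element of $\Gamma_0$ has a positive power in Λ. So the finitely generated virtually nilpotent group $\Lambda_1=\Lambda\cap[\Gamma',\Gamma']$ has Zariski dense image in $U'$ and Hirsch length $\dim U'$. By Malcev's theory it maps with finite kernel onto a uniform lattice of $U'$. Also, $\Lambda/\Lambda_1$ maps with finite kernel onto a lattice of the rational subspace $S_0/U'$ of $\Gamma'^{ab}\otimes\mathbb R$.

Thus Λ acts properly on $S$ and cocompactly on $S_0$. Since the trees are locally finite, $\Gamma^\circ$ acts properly on $X(\mathbf q,\mathbf c)$.

For cocompactness, take a point $(s,x)$. Use Γ′ to move $(\lambda_i(s))_i$ into a fixed bounded set. Then use (T2) to move $x$ into a fixed bounded set. Finally use Λ to do the same for $s$; this last step keeps $x$ bounded. ∎

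A locally compact group has *property $H_{FD}$* [S] if $\overline{H}{}^1(G,\pi)=0$ for every unitary representation π with no nonzero finite-dimensional subrepresentation. This property passes to quotients and is insensitive to finite kernels. We also use the following.

**(F3)** [S, CT] Let $B$ be a closed cocompact subgroup of a compactly generated group $G$, such that $G/B$ has an invariant probability measure. Then $G$ has $H_{FD}$ if and only if $B$ does. (Induction and restriction are injective on reduced cohomology, and preserve the absence of finite-dimensional subrepresentations.)

**(F4)** [CT] Finitely generated solvable groups of finite rank have $H_{FD}$. So does every group $G=UN$ of the following kind, a special case of the class $\mathfrak C$ of [CT, Definition 3 and Theorem 4]:

- $N$ is closed, compactly generated and nilpotent;
- $U$ is closed and normal, and is a finite direct product of $N$-invariant unipotent groups over $\mathbb R$ or fields $\mathbb Q_p$;
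- $U$ is a product of finitely many subsets, each contracted by an element of $N$.

**Lemma 5.** *Groups of tree type have $H_{FD}$.*

*Proof.* Let $K$ be the closure of the group of linear parts of $\Gamma^\circ$. Let $G$ be the group of tuples $(g,a_1,\dots,a_r)\in(S\rtimes K)\times\prod\mathrm{Aut}(T_{q_i})$ in which $a_i$ shifts heights by $\lambda_i(g\cdot1)$. By Lemma 4, $\Gamma^\circ$ maps with finite kernel onto a uniform lattice of $G$.

Put $\mathbb Q_q=\prod_{p\mid q}\mathbb Q_p$, and view $T_q$ as the tree of cosets of the groups $q^k\prod_{p\mid q}\mathbb Z_p$. The subgroup
$$S_1=\{s\in S:\lambda_i(s)\in(\log q_i)\mathbb Z\text{ for all }i\}$$
is cocompact in $S$. Let it act on $\mathbb Q_{q_i}$ by the rational scalars $e^{-\lambda_i(s)}$. Then $G_1=(\prod\mathbb Q_{q_i})\rtimes S_1$ is a closed cocompact subgroup of $G$.

In both $G$ and $G_1$, the height-preserving elements form an open normal subgroup. Conjugation by an element of $G_1$ lying over $s$ multiplies the Haar measure of either subgroup by $|\det\mathrm{Ad}_S(s)|\prod e^{\lambda_i(s)}$. So the modular functions agree on $G_1$, and $G/G_1$ has an invariant probability measure. By (F3) it suffices to treat $G_1$.

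Let $D$ be a Cartan subgroup of $S$, and let $S^\infty$ be the last term of the lower central series of $S$. Take $N=D\cap S_1$, which is cocompact in $D$, and $U=S^\infty\times\prod\mathbb Q_{q_i}$. Then $G_1=UN$. The unipotent group $S^\infty$ is generated by one-parameter subgroups tangent to the generalized weight spaces of $D$ with nonzero weight, so it is a finite product of such subgroups. Each of them, and each $\mathbb Q_{q_i}$, is contracted by an element of $N$. Now apply (F4). ∎

## 4. Proof of Theorem B

Call $\Gamma\in\mathcal E$ *admissible* if it has $H_{FD}$ and some finite-index subgroup has locally virtually nilpotent commutator subgroup. Groups of tree type are admissible by Lemmas 4 and 5. Finitely generated virtually solvable groups of finite rank are virtually nilpotent-by-abelian [LR], so they are admissible by (F4).

In this section Γ is admissible and $H$ is an envelope. Then $H$ is amenable and compactly generated. We may assume that $H$ is second countable, after dividing by a compact normal subgroup meeting Γ trivially (Kakutani–Kodaira). By Section 2, it suffices to find a continuous representation of $H$ that is full on Γ. We may freely replace Γ by finite-index subgroups.

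**Lemma 6.** *Let $P$ be open of finite index in $P'$, and suppose that $P'$ has a largest compact normal subgroup $C'$. Then every compact normal subgroup $C$ of $P$ lies in $C'$.*

*Proof.* We may assume $C'=1$. Let $P_0$ be the normal core of $P$. The finitely many conjugates of $C\cap P_0$ are normal in $P_0$, so they generate a compact normal subgroup of $P'$. Thus $C\cap P_0=1$. Now $C$ is finite and has finitely many conjugates. By Dietzmann's lemma its normal closure is finite, hence trivial. ∎

**Proposition 7.** *There is a closed normal subgroup $E$ of $H$ such that $L=H/E$ is a Lie group and $\Gamma\cap E$ is locally finite. Moreover, if $\bar\Gamma$ is the image of Γ in $L$, then $\bar\Gamma\cap L^0$ is an increasing union of uniform lattices of $L^0$.*

*Proof.* Assume that $[\Gamma,\Gamma]$ is locally virtually nilpotent. Let $D=H/H^0$, and let $B$ be the closure of the image of Γ. Then $D$ has $H_{FD}$, and $D/B$ is compact with an invariant probability measure. All homomorphisms below are continuous.

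*Step 1: all homomorphisms $B\to\mathbb C$ extend to one open finite-index subgroup $D'\supset B$.*

Fix a compact open subgroup $U\le D$ and representatives $g_j$ of $U\backslash D/B$. A homomorphism $\tau:B\to\mathbb C$ kills compact subgroups, so $F(ug_jy)=\tau(y)$, for $u\in U$ and $y\in B$, is a well-defined function on $D$. The map $g\mapsto gF-F$ is a cocycle with values in $L^2(D/B)$.

Suppose its reduced class vanishes. Then there are $v_n\in L^2(D/B)$ such that $F_n=F-v_n$ satisfies $\|gF_n-F_n\|_2\to0$ uniformly on compact sets. By averaging, we may take $v_n$ to be $U$-invariant. For $y\in B$, the function $yF_n-F_n$ then equals $-\tau(y)$ on the $(U\cap yUy^{-1})$-orbit of the base point. This orbit has positive measure, so $\tau(y)=0$.

Thus the finite-dimensional space $\mathrm{Hom}(B,\mathbb C)$ embeds in $\overline{H}{}^1(D,L^2(D/B))$. A reduced class vanishes if all its components in an orthogonal decomposition vanish. So $H_{FD}$ gives a finite-dimensional subrepresentation $V$ such that $\mathrm{Hom}(B,\mathbb C)$ embeds in $H^1(D,V)$.

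The kernel $D_V$ of this representation is open, because $D$ is totally disconnected. Hence $D'=D_VB$ has finite index, and $V$ is a summand of $\mathbb C[D/D']$. Shapiro's lemma gives
$$\dim\mathrm{Hom}(D',\mathbb C)\ge\dim\mathrm{Hom}(B,\mathbb C).$$
Restriction to the cocompact subgroup $B$ is injective, so it is bijective.

*Step 2: $D$ has an open normal locally elliptic subgroup.* (Locally elliptic means that every compact subset lies in a compact subgroup.)

Let $D_0$ be the common kernel of the homomorphisms $D'\to\mathbb C$. It is open. The compactly generated totally disconnected abelian group $B/\overline{[B,B]}$ is the product of a compact group and a free abelian group. By Step 1, the image of $[\Gamma,\Gamma]$ is therefore cobounded in $B\cap D_0$, and hence in $D_0$.

Write $D_0$ as an increasing union of compactly generated open subgroups $O_n$. The part of the image of $[\Gamma,\Gamma]$ lying in $O_n$ has finitely many orbits on a Cayley–Abels graph of $O_n$. This graph is connected and locally finite, so some finitely generated subgroup $N$ also has finitely many orbits. We may take $N$ nilpotent.

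The vertex stabilizers in $N$ are commensurable and fall into finitely many conjugacy classes. So they have bounded index in their common isolator, which is finitely generated. Their intersection thus has finite index in each of them. Therefore $N$ acts properly modulo its kernel, and the graph has polynomial growth.

By Trofimov's theorem [T], a compactly generated totally disconnected group of polynomial growth has a compact open normal subgroup with virtually nilpotent quotient. So $O_n$ has a largest compact normal subgroup $W_n$, which is open. The quotient $O_n/W_n$ is virtually nilpotent, of Hirsch length at most $h(N)\le h(\Gamma)$.

These Hirsch lengths are nondecreasing, hence eventually constant. From then on $O_n$ has finite index in $O_{n+1}$, and $W_n\subset W_{n+1}$ by Lemma 6. Thus the locally elliptic radical of $D_0$ is open. It is normal in $D'$. The intersection $W$ of its finitely many $D$-conjugates is the required subgroup.

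*Step 3.* The preimage of $W$ in $H$ is an increasing union of open almost connected subgroups $P_n$, each of finite index in the next. By the Gleason–Yamabe theorem, $P_n$ has a largest compact normal subgroup $C_n$, and $P_n/C_n$ is a Lie group. Lemma 6 gives $C_{n+1}\cap P_n=C_n$, so $E=\bigcup C_n$ is closed. Every conjugate of $P_n$ has finite index in some $P_m$, so $E$ is normal in $H$ by Lemma 6 again.

The group $L=H/E$ has the open Lie subgroups $P_n/C_n$, and $\Gamma\cap E$ is locally finite. The preimage of $L^0$ is the union of the open subgroups $H^0C_n$. Each of them maps onto $L^0$ with compact kernel and meets Γ in a uniform lattice. ∎

**Proposition 8.** *$H$ has a continuous representation that is full on Γ.*

*Proof.* We have $h(\bar\Gamma)=h(\Gamma)$. Let $\mathfrak g$ be the Lie algebra of $L$, and put $J=\mathrm{Aut}(\mathfrak g)^0$. Passing to finite-index subgroups, and inducing at the end, we may assume that $\mathrm{Ad}(\bar\Gamma)\subset J$ and $L=L^0\bar\Gamma$.

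Let $G$ and $\tilde J$ be the universal covers of $L^0$ and $J$. By amenability, $G=R\rtimes C$ with $R$ simply connected solvable and $C$ compact semisimple.

Let $\Theta\le G$ be the preimage of $\bar\Gamma\cap L^0$. It is an increasing union of uniform lattices of $G$. These lattices are virtually polycyclic, being discrete amenable subgroups of a connected Lie group. They act properly and cocompactly on $G/C\cong\mathbb R^{\dim R}$. Hence $h(\Theta)=\dim R$.

Let Δ be the fibre product $\bar\Gamma\times_J\tilde J$, with the discrete topology. It is a central extension of $\bar\Gamma$ by the finitely generated group $\pi_1(J)$, so $\Delta\in\mathcal E$. Multiplication defines a continuous open surjective homomorphism $G\rtimes\Delta\to L$. Let $Z$ be its kernel. The preimage of $\bar\Gamma$ is $\Theta\rtimes\Delta$, so
$$h(\Theta)+h(\Delta)=h(Z)+h(\Gamma).\tag{2}$$

Let σ be the direct sum of the following three representations of $G\rtimes\Delta$:

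- $\sigma_1$, pulled back from a representation of the simply connected group $G\rtimes\tilde J$ with injective differential (Ado's theorem);
- $\sigma_2$, given by the affine action on the vector group $G/[G,G]$;
- $\sigma_3$, pulled back from a full representation of Δ.

Let $\mathfrak r$ be the Lie algebra of $R$. The ideal $[\mathfrak g,\mathfrak r]$ acts faithfully and nilpotently under $\sigma_1$, and trivially under $\sigma_2$. The group $\sigma_2(G)$ is unipotent of dimension $\dim\mathfrak r-\dim[\mathfrak g,\mathfrak r]$. Hence $u(\sigma G)\ge\dim R$. Since Θ contains a lattice of $G$, (F2) gives $u(\sigma\Theta)\ge\dim R=h(\Theta)$.

The subgroup Θ is normal in $\Theta\rtimes\Delta$ and is killed by $\sigma_3$. Therefore
$$u(\sigma(\Theta\rtimes\Delta))\ge h(\Theta)+h(\Delta).$$

Divide the Zariski closure of $\sigma(G\rtimes\Delta)$ by the Zariski closure of $\sigma(Z)$, which is normal. The quotient is a real linear algebraic group, so we obtain a continuous representation ρ of $L$. By (1) and (2),
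$$u(\rho\bar\Gamma)\ge h(\Theta)+h(\Delta)-u(\sigma Z)\ge h(\Gamma).$$
Thus ρ, viewed as a representation of $H$, is full on Γ. ∎

This proves Theorem B. More precisely, *$H$ has a standard action, and it restricts to the standard action of every admissible uniform lattice of $H$.*

## 5. Proof of Theorem A

Take $S$ and the $\lambda_i$ from Lemma 4. The automorphisms of $S$ that permute the $\lambda_i$ form a real algebraic group. Fix a maximal compact subgroup $K_{\max}$ of it containing the linear parts of $\Gamma^\circ$, and fix a left-invariant metric on $S$ invariant under $K_{\max}$. These choices do not depend on any envelope. The group $\Gamma^\circ$ acts geometrically on $X=X(\mathbf q,0)$.

Let $H$ be an envelope, acting on $S$ by Theorem B, and write $k_h$ for the linear part of $h\in H$. For $\lambda\in\mathrm{Hom}(S,\mathbb R)$ put $h\lambda=\lambda\circ k_h^{-1}$ and $f_\lambda(h)=\lambda(h\cdot1)$. Then
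$$(h\lambda)(hs)=f_{h\lambda}(h)+\lambda(s),\qquad f_{h\lambda}(hg)=f_{h\lambda}(h)+f_\lambda(g).\tag{3}$$

### Step 1: a coarse invariant

Consider a geodesic space with a Lipschitz function $f$ that is unbounded below on every path component of every sublevel set. Let $\mathcal C(a)$ be the set of path components of $\{f\le a\}$. The natural maps $\mathcal C(a)\to\mathcal C(a+t)$, $t\ge0$, are surjective. Let $N(t)$ be the supremum of the sizes of their fibres, over all $a$, and put
$$\delta(f)=\limsup_{t\to\infty}\tfrac1t\log N(t).$$

Let φ be a quasi-isometry to a second such space, with function $f'$, and suppose that $f'\circ\varphi-f$ is bounded. Subdivide paths into unit steps, and join the images of consecutive points by geodesics. This shows that, for some κ, the map φ and a quasi-inverse induce maps
$$\mathcal C(a)\to\mathcal C'(a+\kappa),\qquad\mathcal C'(a)\to\mathcal C(a+\kappa).\tag{4}$$
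They commute with the natural maps, and their composites are the natural maps. Hence the maps (4) are surjective, and the first has fibres of size at most $N(2\kappa)$. Also $N'(t)\le N(t+2\kappa)$, and symmetrically. In particular $\delta(f)=\delta(f')$.

We compute δ on $X$ for the function $(s,x)\mapsto\lambda(s)$, where $\lambda\ne0$. The hypothesis on sublevel sets holds, since one can descend within a sheet. The set $\{\lambda\le a\}\subset S$ is path connected, and $\lambda_j$ is unbounded above on it unless $\lambda_j$ is a positive multiple of λ. Path lifting and (T1) now give two cases.

- If λ is not a positive multiple of any $\lambda_i$, its sublevel sets in $X$ are path connected. So $\delta(\lambda)=0$.
- If $\lambda=c\lambda_i$ with $c>0$, the components of $\{\lambda\le a\}$ correspond bijectively to those of $\{b\le a/c\}\subset T_{q_i}$. So $\delta(\lambda)=1/c$.

Thus $\delta(\lambda)=1$ exactly when $\lambda\in\{\lambda_1,\dots,\lambda_r\}$.

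### Step 2: $H$ permutes the $\lambda_i$

Form the Cayley graph of $H$ for a compact symmetric generating neighbourhood Ω of the identity, and extend $f_\lambda$ linearly over the edges. Give $\mathrm{Hom}(S,\mathbb R)$ an $H$-invariant norm. The orbit $H\cdot1$ is cobounded in $S$. By compactness of the unit sphere, we can therefore enlarge Ω so that
$$\min_{\omega\in\Omega}\mu(\omega\cdot1)\le-\|\mu\|\quad\text{for all }\mu.$$
By (3), each $f_\lambda$ is Lipschitz, and each vertex has a neighbour that is lower by at least $\|\lambda\|$. So Step 1 applies when $\lambda\ne0$.

The geometric action of $\Gamma^\circ$ on $X$ gives a quasi-isometry $\varphi:X\to H$. It is $\Gamma^\circ$-equivariant up to bounded error, and each $f_\lambda\circ\varphi-\lambda$ is bounded. Hence $\delta(f_\lambda)=\delta(\lambda)$.

By (3), $\delta(f_{h\lambda})=\delta(f_\lambda)$. So $H$ permutes the $\lambda_i$. Write $h\lambda_i=\lambda_{h(i)}$ and $f_i=f_{\lambda_i}$. The stabilizer $H_i$ of $\lambda_i$ is open, has finite index, and contains $\Gamma^\circ$. On $H_i$ the function $f_i$ is a continuous homomorphism, and it extends $\lambda_i:\Gamma^\circ\to\mathbb R$.

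### Step 3: heights are discrete

Let $\mathcal C_i(a)$ be the set of components of $\{f_i\le a\}$ in the Cayley graph of $H$. We claim that $\ker(f_i|_{H_i})$ acts transitively on it.

Let $C,C'\in\mathcal C_i(a)$. They contain arbitrarily low points, so they contain elements $g,g'$ of the cobounded subgroup $H_i$. We may assume that Ω contains some $t\in\Gamma^\circ$ with $f_i(t)<0$. For large $n$ we have $gt^n\in C$ and $g't^n(g'^{-1}g)\in C'$. These two elements of $H_i$ have equal height, which proves the claim.

Consequently all fibres of $\mathcal C_i(a)\to\mathcal C_i(a')$ have the same size $\nu(a,a')$, which is finite by (4). This size is multiplicative over consecutive intervals, and invariant under translation by $f_i(H_i)$.

For positive $c\in f_i(H_i)$ it follows that $\nu(a,a+kc)=\nu(a,a+c)^k$. So $N(t)$ lies between constant multiples of $\nu(a,a+c)^{t/c}$. Since $\delta(f_i)=1$, we obtain
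$$\nu(a,a+c)=e^c.\tag{5}$$
In particular $e^c$ is an integer. Therefore $f_i(H_i)=(\log m_i)\mathbb Z$ for an integer $m_i\ge2$. This group contains $\log d_i$, so $d_i$ is a power of $m_i$. By conjugation, $m_{h(i)}=m_i$.

### Step 4: the trees

The group $H$ acts affinely on the image of $(\lambda_1,\dots,\lambda_r):S\to\mathbb R^r$, with permutation matrices as linear parts. The normal subgroup $\bigcap H_i$ has index dividing $r!$, and acts by translations in $\mathcal L=\prod(\log m_i)\mathbb Z$.

Let $v$ be the average of the points $h\cdot0$, over a set of coset representatives of this subgroup. Then
$$hv-v\in\tfrac1{r!}\mathcal L\quad\text{for all }h\in H.$$
Write $v=(\lambda_i(s_0))_i$ with $s_0\in S$.

For one index $i$ in each $H$-orbit, put $I_i=v_i+(\log m_i)\mathbb Z$. Define the other progressions by
$$I_{h(i)}=I_i+f_{h(i)}(h).$$
By (3) this is well defined, and the relation then holds for all $h$ and $i$. By the choice of $v$, we have $I_i=v_i+c_i+(\log m_i)\mathbb Z$ with $c_i$ as in Theorem A.

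Let $T_i'$ be the graph with vertex set $\bigsqcup_{a\in I_i}\mathcal C_i(a)$, in which each vertex is joined to its image at the next height. Any two components eventually merge, so $T_i'$ is a tree. By (5) it is a copy of $T_{m_i}$, with heights shifted by $v_i+c_i$.

By (3), left multiplication by $h$ gives an isomorphism $T_i'\to T'_{h(i)}$ that adds $f_{h(i)}(h)$ to heights. Vertex stabilizers are open. Indeed, if $g\in H$ lies in the component $C$, then the identity neighbourhood $g\Omega g^{-1}\cap\ker(f_i|_{H_i})$ stabilizes $C$. Thus $H$ acts continuously on
$$X'=\Big\{(s,x)\in S\times\prod T_i'\ :\ x_i\text{ has height }\lambda_i(s)\text{ for all }i\Big\}.$$

### Step 5: the action is geometric

For large κ, the maps (4) from components in $X$ to components in $H$ are $\Gamma_0$-equivariant. They are also surjective and finite-to-one. So the actions of $\Gamma^\circ$ on the trees $T_i'$ satisfy (T1) and (T2), with the same characters $\lambda_i$. By Lemma 4(c), $\Gamma^\circ$ acts properly and cocompactly on $X'$. Since $\Gamma^\circ$ is a uniform lattice in $H$, so does $H$.

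Translation by $s_0^{-1}$ identifies $X'$ with $X(\mathbf m,\mathbf c)$. The linear parts of $H$ lie in a compact group of automorphisms permuting the $\lambda_i$. This compact group is conjugated into $K_{\max}$ by an element of the identity component of the group of all such automorphisms. That element fixes every $\lambda_i$, so it defines a homeomorphism of $X(\mathbf m,\mathbf c)$. After conjugating by this homeomorphism, $H$ acts by isometries. This proves Theorem A. ∎

**Proof of the Corollary.** For (1), take $r=0$. The proof gives a proper homomorphism $H\to S\rtimes K_{\max}$ with cocompact image. If Γ acts faithfully on $S$, take $K=K_{\max}$. Otherwise the kernel is finite and, by residual finiteness, injects into a finite quotient $F$ of Γ. Take $K=K_{\max}\times F$, with $F$ acting trivially on $S$. Then $S\rtimes K$ is an envelope of Γ and contains $S\rtimes K_{\max}$ with finite index.

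For (2), take $\Gamma^\circ=\Gamma_M$, with $r=0$ if $d=1$, and with $r=1$ and $d_1=d$ otherwise. It remains to identify $S$. The affine representation on $\mathbb R^n$, together with a faithful unipotent representation of the quotient $\mathbb Z$, is full. Let $M_+$ be the product of the hyperbolic and unipotent Jordan factors of $M$; it is conjugate to $\bar M$. The group $\mathbb R^n\rtimes\{(M_+^t,t):t\in\mathbb R\}$ lies in $A_+$ and is close to the image of $\Gamma_M$. By Lemma 3 it equals $S$. ∎

## 6. Proof of Theorem C

### The group and its envelopes

Fix a prime $p$, and put
$$R=\mathbb Z[J]/\big(J^3(J-1)^2(J-2)\big),\qquad P=\mathbb Z+\mathbb ZJ\subset R.$$
For a commutative ring $k$, let $N(k)=P_k\times R_k\times R_k$, where subscripts denote extension of scalars, with product
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').$$
Let $(a,b)\in\mathbb Z^2$ act by $(x,y,z)\mapsto(p^{-a}x,p^{-b}y,p^{-a-b}z)$. Put
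$$\Gamma=N(\mathbb Z[1/p])\rtimes\mathbb Z^2,$$
and let $(\alpha,\beta):\Gamma\to\mathbb Z^2$ be the projection. This group is torsion-free, has finite rank, and has derived length three. It is obtained from $N(\mathbb Z)$ by two ascending HNN extensions, so it has a finite classifying space.

A unit $c\in R_{\mathbb Q_p}^\times$ acts on $N(\mathbb Q_p)$ by $(x,y,z)\mapsto(x,cy,cz)$. The element $\varepsilon=J^2(J-1)^2(J-2)$ is nonzero and has square zero. So $C_j=1+p^{-j}\mathbb Z_p\varepsilon$ is a compact group of units. Define
$$H_j=\big(N(\mathbb R)\times N(\mathbb Q_p)\big)\rtimes(\mathbb Z^2\times C_j),$$
with $C_j$ acting trivially on $N(\mathbb R)$. The diagonal embedding makes Γ a uniform lattice in $H_j$.

### An invariant of quasi-isometries

Call a self-quasi-isometry φ of Γ *level* if $(\alpha,\beta)\circ\varphi-(\alpha,\beta)$ is bounded. Let $\mathcal Q$ be the group of level quasi-isometries modulo bounded distance.

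**Lemma 9.** *There is a homomorphism $\eta:\mathcal Q\to R_{\mathbb Q_p}^\times$ with two properties. It has relatively compact image on every family with uniform quasi-isometry constants and a uniform level bound. It sends the quasi-isometry induced by left multiplication by $c\in C_j$ on $H_j$ to $c$.*

*Proof.* Generate Γ by generators of $N(\mathbb Z)$ and the standard basis of $\mathbb Z^2$. Let $N_{a,b}$ be the image of $N(\mathbb Z_p)$ under $(a,b)$. These compact open subgroups increase with $a$ and $b$.

Consider the subgraph $\{\alpha\le a,\ \beta\le b\}$ of the Cayley graph. Edge paths in it change the $N$-coordinate exactly by right multiplication by elements of $(a,b)\cdot N(\mathbb Z)$. Its components are therefore indexed by $N(\mathbb Q_p)/N_{a,b}$.

As in (4), a level quasi-isometry φ induces compatible maps
$$N(\mathbb Q_p)/N_{a,b}\to N(\mathbb Q_p)/N_{a+\kappa,b+\kappa},$$
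where κ depends only on its constants and its level bound. Letting $a,b\to-\infty$ gives a self-map $F_\varphi$ of $N(\mathbb Q_p)$ with
$$F_\varphi(nN_{a,b})\subset F_\varphi(n)N_{a+\kappa,b+\kappa}\quad\text{for all }n,a,b.\tag{6}$$
This construction respects composition and bounded distance. So $\mathcal Q$ acts on $N(\mathbb Q_p)$ by homeomorphisms.

By (6), $F_\varphi$ permutes the left cosets of each of the four subgroups
$$\bigcap_a\bigcup_bN_{a,b}=\{x=0\},\qquad\bigcap_b\bigcup_aN_{a,b}=\{y=0\},$$
$$\bigcup_a\bigcap_bN_{a,b}=\{(x,0,0)\},\qquad\bigcup_b\bigcap_aN_{a,b}=\{(0,y,0)\}.$$
Compose $F_\varphi$ with a left translation so that it fixes the identity. The first three subgroups force the resulting map to have the form $(f(x),g(y),k(y,z))$, with $f$ and $g$ bijective. The fourth gives
$$k(y+y',z+xy')-k(y,z)=f(x)\big(g(y+y')-g(y)\big).$$

Taking $x=0$ shows that $k$ depends only on $z$, so $k$ is a bijection. Taking $y=z=0$ gives
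$$k(xy')=f(x)g(y').\tag{7}$$
Taking $x=1$ and $y=0$ then shows that $k$ is additive. Now choose $x$ with $f(x)=1$ in (7), and then $y'$ with $g(y')=1$. This shows that $g$ and $f$ are additive. By continuity, all three maps are $\mathbb Q_p$-linear.

Since $k=f(1)g$, the element $f(1)$ is a unit. By (7), $g(Jy)=J'g(y)$, where $J'=f(J)/f(1)$. As $f$ is an invertible linear map of $P_{\mathbb Q_p}$, we have $J'=\psi(J)$ for a Möbius transformation ψ.

Multiplication by $J$ has eigenvalues $0,1,2$ with distinct multiplicities $3,2,1$, and $g$ conjugates it to multiplication by $J'$. So ψ fixes $0,1,2$, and $J'=J$. Thus $g$ is multiplication by a unit, which we call $\eta(\varphi)$.

The map $F_\varphi$ acts on the $y$-coordinate by $y\mapsto\eta(\varphi)y+\text{const}$, so η is a homomorphism. Applying (6) to φ and a quasi-inverse gives $\eta(\varphi)^{\pm1}\in p^{-\kappa}R_{\mathbb Z_p}$ for a uniform κ. This proves relative compactness.

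Finally, left multiplication by $c\in C_j$ moves $n\cdot(a,b)\in\Gamma$ to within a uniformly bounded distance of an element $n'\cdot(a,b)\in\Gamma$ with $n'\in c(n)N_{a,b}$. So it induces the map $n\mapsto c(n)$, and its image under η is $c$. ∎

### Conclusion

Suppose that infinitely many $H_j$ act geometrically on one proper metric space, and let $G$ be its isometry group. For these $j$ we have proper homomorphisms $\iota_j:H_j\to G$ with cocompact image. So $G$ is compactly generated. Since Γ is torsion-free, each $\iota_j$ embeds Γ as a uniform lattice.

We first compare the heights given by these embeddings. Take a faithful algebraic representation of $N\rtimes\mathbb G_m^2$, and add a faithful unipotent representation of the vector group $\mathbb R^2\supset\mathbb Z^2$. This is full on Γ. By Lemma 3, the standard action of Γ is left translation on $S=N(\mathbb R)\rtimes\mathbb R^2$.

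The weights of $S$ on the abelianization of $[S,S]=N(\mathbb R)$ are $-\alpha\log p$ and $-\beta\log p$, with multiplicities 2 and 6. So every automorphism of $S$ fixes α and β. They therefore extend to a homomorphism $S\rtimes\mathrm{Aut}(S)\to\mathbb R^2$.

By Section 4, the standard action of $G$ restricts, up to affine conjugacy, to the standard action of every $\iota_j(\Gamma)$. We obtain one continuous homomorphism $\theta:G\to\mathbb R^2$ with $\theta\circ\iota_j|_\Gamma=(\alpha,\beta)$ for all these $j$.

Fix one index $j_0$. Transport left multiplication on $G$ to Γ through the quasi-isometry $\iota_{j_0}|_\Gamma$. Because of θ, the resulting quasi-isometries are level, with uniform constants and level bounds on compact subsets of $G$. Composing with η gives a homomorphism $\eta_G:G\to R_{\mathbb Q_p}^\times$ that maps compact sets to relatively compact sets.

Let $w_j$ be $\iota_j|_\Gamma$ followed by a quasi-inverse of $\iota_{j_0}|_\Gamma$. It is level, again because of θ. For $c\in C_j$, it conjugates the quasi-isometry induced by $c$ to the one induced by $\iota_j(c)$. Since the target of η is abelian, $\eta_G(\iota_j(c))=c$. Hence $\eta_G(G)$ contains $1+\mathbb Q_p\varepsilon$.

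On the other hand, $R_{\mathbb Q_p}^\times\cong(\mathbb Q_p^\times)^3\times(1+\mathfrak m)$, where $\mathfrak m$ is the nilradical. The logarithm identifies $1+\mathfrak m$ with a finite-dimensional $\mathbb Q_p$-vector space, in which bounded sets generate bounded subgroups. Since $G$ is compactly generated, the projection of $\eta_G(G)$ to $1+\mathfrak m$ is bounded. It cannot contain $1+\mathbb Q_p\varepsilon$. This contradiction proves Theorem C. ∎

## References

- [BNS] R. Bieri, W. Neumann, R. Strebel, *A geometric invariant of discrete groups*, Invent. Math. 90 (1987).
- [Br] K. Brown, *Trees, valuations, and the Bieri–Neumann–Strebel invariant*, Invent. Math. 90 (1987).
- [CT] Y. Cornulier, R. Tessera, *On the vanishing of reduced 1-cohomology for Banach representations*, Ann. Inst. Fourier 70 (2020), 1951–2003. Numbering as in arXiv:1711.05566.
- [Da] S. G. Dani, *On ergodic quasi-invariant measures of group automorphism*, Israel J. Math. 43 (1982).
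- [D] T. Dymarz, *Envelopes of certain solvable groups*, Comment. Math. Helv. 90 (2015), 195–224.
- [DX] T. Dymarz, X. Xie, *Day's fixed point theorem, group cohomology and quasi-isometric rigidity*, Groups Geom. Dyn. 10 (2016); arXiv:1502.00710.
- [HL] J. Hillman, P. Linnell, *Elementary amenable groups of finite Hirsch length are locally-finite by virtually-solvable*, J. Austral. Math. Soc. 52 (1992).
- [LB] A. Le Boudec, *Rigidity and flexibility results for groups with a common cocompact envelope*, arXiv:2510.24581, version of November 2026.
- [LR] J. Lennox, D. Robinson, *The Theory of Infinite Soluble Groups*, Oxford, 2004.
- [Lo] V. Losert, *On the structure of groups with polynomial growth III*, J. Algebra 554 (2020).
- [O] OpenAI, *Quasi-isometric recognition of virtually polycyclic groups*, preprint, September 2026.
- [S] Y. Shalom, *Harmonic analysis, cohomology, and the large-scale geometry of amenable groups*, Acta Math. 192 (2004).
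- [T] V. Trofimov, *Graphs with polynomial growth*, Math. USSR-Sb. 51 (1985).
- [W] B. Wehrfritz, *On elementary amenable groups of finite Hirsch number*, J. Austral. Math. Soc. 58 (1995); and *On the holomorphs of soluble groups of finite rank*, J. Pure Appl. Algebra 4 (1974).
- [Z] R. Zimmer, *Ergodic Theory and Semisimple Groups*, Birkhäuser, 1984.
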